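\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}[section]
\newtheorem{lm}[df]{Lemma}
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{co}[df]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}

\title{Weak KAM for commuting Hamiltonians:\\ a proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Zavidovique (\cite{Za}) and of Cui and Li (\cite{CL}), two Poisson commuting Tonelli Hamiltonians over a compact manifold have the same weak KAM solutions. We give a short proof which uses neither the commutation of the Lax-Oleinik semi-groups nor Aubry-Mather theory. It rests on one elementary inequality along the segment joining the two Hamiltonians, and on the fact that a convex function of one variable is differentiable somewhere. Separately, we prove the commutation of the semi-groups by a one-variable argument.
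\end{abstract}

\section*{Introduction}

A first integral of a Tonelli Hamiltonian is constant along each characteristic of a weak KAM solution. It is much less clear that it takes the same value on all of them. This is the content of the main theorem of \cite{Za}, obtained independently in \cite{CL}.

The proofs we know all start from the commutation of the Lax-Oleinik semi-groups, which goes back to Barles and Tourin (\cite{BT}, see also \cite{CV}) and is established in \cite{Za} and \cite{CL} with Stokes' formula. Zavidovique then finds a common solution by DeMarr's fixed point theorem. He concludes using the symplectic invariance of the Mather set (\cite{Be}, \cite{So}) and the fact that it is a uniqueness set. Cui and Li find a common solution as a large time limit of one semi-group, and conclude using the Aubry set; see \cite{Cui} for the time-periodic case. Davini and Zavidovique (\cite{DZ}) take the commutation of the semi-groups as their hypothesis and treat continuous strictly convex Hamiltonians on the torus. Their argument, which also simplifies the smooth case, avoids symplectic invariance and relies on the differentiability of critical subsolutions on a uniqueness set.

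Let us fix the setting, which is that of \cite{Za}. The manifold $M$ is Riemannian, complete, connected and without boundary. A $C^2$ function $K:T^*M\to\R$ is a \emph{Tonelli Hamiltonian} if $\partial^2K/\partial p^2$ is everywhere positive definite, $K$ is bounded above on each set $\{\|p\|\leqslant R\}$, and $K-k\|p\|$ is bounded below for each $k>0$. We write $\Phi_K^t$ for its Hamiltonian flow and $L_K$ for its Lagrangian. The minimal action and the Lax-Oleinik semi-group are
$$A_K^t(x,y)=\inf_\gamma\int_0^tL_K(\gamma,\dot\gamma)\,\dd\sigma,\qquad
T_K^{-t}u(y)=\inf_{x\in M}\big(u(x)+A_K^t(x,y)\big),$$
where $\gamma:[0,t]\to M$ ranges over absolutely continuous curves from $x$ to $y$. Two Hamiltonians $G,H$ \emph{Poisson commute} if $\{G,H\}=0$, that is, if each is constant along the flow of the other.

\begin{df}\rm
A \emph{weak KAM solution} for $K$, with constant $c\in\R$, is a function $u:M\to\R$ such that $u=T_K^{-t}u+tc$ for all $t>0$.
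\end{df}

\begin{Th}[Zavidovique, Cui-Li]\label{main}
Let $M$ be compact and let $G,H$ be Poisson commuting Tonelli Hamiltonians on $T^*M$. Then $G$ and $H$ have the same weak KAM solutions.
\end{Th}

Our proof, which is all in Section \ref{S1}, considers the Hamiltonians $(1-\theta)G+\theta H$. A single inequality (Lemma \ref{key}) is used twice. It first shows that the values of $H-G$ on the graph of the differential of a solution are sub-derivatives, with respect to $\theta$, of the corresponding constant. Where this constant is differentiable there is only one such value, and we get a common solution. The same inequality then compares any solution for $G$ with this one. The only inputs are textbook facts about a single Hamiltonian. We never apply one semi-group to a solution for the other, and no Mather set, Aubry set or uniqueness set appears.

Several ideas are borrowed. The reduction to the constancy of $H$ on the graph of $\dd u$, and the passage to the limit set of a characteristic, are in \cite{CL}. The link between differentiability of the critical value and uniqueness properties of minimizing objects goes back to Mather and Ma\~n\'e (\cite{Mat}, \cite{Man}). Lemma \ref{key} is a pointwise relative of the $L^2$ estimates of Evans and Gomes (\cite{EG}). What seems new is that interpolating between $G$ and $H$ makes the commutation of the semi-groups unnecessary.

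In Section \ref{S2} we deduce the equality of the Aubry sets, Ma\~n\'e sets and Peierls barriers. Section \ref{S3}, which is independent of the rest, gives a short proof of the commutation property itself, without compactness:

\begin{Th}[\cite{BT}, \cite{Za}]\label{com}
Let $G,H$ be Poisson commuting Tonelli Hamiltonians. Then $T_G^{-s}T_H^{-t}u=T_H^{-t}T_G^{-s}u$ for all $s,t>0$ and all $u:M\to[-\infty,+\infty]$.
\end{Th}

\section{Weak KAM solutions along a segment of Hamiltonians}\label{S1}

In this section $M$ is compact. A function $u:M\to\R$ is \emph{semi-concave} if, locally in charts, it is the sum of a concave function and a smooth one. We then set
$$\Gamma(u)=\overline{\{(x,\dd_xu):\ u\text{ is differentiable at }x\}}\subset T^*M.$$
The following properties are inherited from concave functions (\cite{CS}, Chapters 2 and 3). The function $u$ is Lipschitz and is differentiable at its minima. The set $\Gamma(u)$ is compact and meets every fiber. If $(x,p)\in\Gamma(u)$, then $p$ is a \emph{super-differential} of $u$ at $x$: in a chart, $u(y)\leqslant u(x)+p(y-x)+o(\|y-x\|)$.

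Here is all that we need from weak KAM theory.

\begin{Th}[see \cite{Fa}]\label{wk}
Let $K$ be a Tonelli Hamiltonian.
\begin{enumerate}
\item[\rm(i)] There exist weak KAM solutions for $K$. They all have the same constant, called the critical value of $K$.
\item[\rm(ii)] A function $u$ is a weak KAM solution for $K$ with constant $c$ if and only if it is semi-concave and $K=c$ on $\Gamma(u)$.
\item[\rm(iii)] In that case, $\Phi_K^{-t}(\Gamma(u))\subset\Gamma(u)$ for all $t\geqslant0$.
\end{enumerate}
\end{Th}

Point (i) is the weak KAM theorem and point (iii) is \cite[Theorem 4.13.2]{Fa}. Point (ii) combines three standard facts: weak KAM solutions are semi-concave (\cite[Proposition 6.2.1]{Fa}); they are exactly the viscosity solutions of $K(x,\dd_xu)=c$ (\cite[Theorem 7.6.2]{Fa}); and for a convex Hamiltonian, a semi-concave almost everywhere solution is a viscosity solution (\cite[Proposition 5.3.1]{CS}).

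Let now $G,H$ be as in Theorem \ref{main}, and let $u_0$ be an arbitrary weak KAM solution for $G$. Set
$$F=H-G,\qquad K_\theta=G+\theta F=(1-\theta)G+\theta H,\qquad\theta\in[0,1].$$
Each $K_\theta$ is Tonelli, and its flow preserves $F$ since $\{K_\theta,F\}=\{G,H\}=0$. Let $c(\theta)$ be its critical value. For each $\theta\in(0,1]$, choose any weak KAM solution $u_\theta$ for $K_\theta$.

\begin{lm}\label{key}
There is a constant $C>0$ with the following property. For all $\theta,\theta'\in[0,1]$ and all $\xi\in\Gamma(u_\theta)$, there is $\eta\in\Gamma(u_{\theta'})$ such that
\begin{equation}\label{ineq}
K_\theta(\eta)\geqslant c(\theta)+\frac{\big(F(\eta)-F(\xi)\big)^2}{4C}.
\end{equation}
\end{lm}

\begin{proof}
We first fix the constant. At a minimum $x$ of $u_\theta$ we have $c(\theta)=K_\theta(x,0)$, so the function $c$ is bounded. By superlinearity of $G$ and $H$, all the sets $\Gamma(u_\theta)\subset\{K_\theta=c(\theta)\}$ lie in one compact set $B=\{\|p\|\leqslant R\}$. Choose $m,\ell>0$ such that, on $B$, the fiberwise Hessians of $G$ and $H$, hence of every $K_\theta$, are at least $2m$, and $\|\partial_pF\|\leqslant\ell$. We take $C=\ell^2/(4m)$.

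Let $Z$ be the set of limit points of $\Phi_{K_\theta}^{-t}(\xi)$ as $t\to+\infty$. By Theorem \ref{wk}(iii), it is a nonempty compact subset of $\Gamma(u_\theta)$. Like any limit set, it is invariant in both time directions. Since the flow preserves $F$, we have $F=F(\xi)$ on $Z$. Choose $(x,p)\in Z$ minimizing $u_{\theta'}(x)-u_\theta(x)$, and let $\eta=(x,q)$ be any point of $\Gamma(u_{\theta'})$ above $x$.

Write $(\gamma(s),p(s))=\Phi^s_{K_\theta}(x,p)\in Z$ for $s\in\R$. As $p(s)$ is a super-differential of $u_\theta$ at $\gamma(s)$, the derivative of the Lipschitz function $u_\theta\circ\gamma$ equals $p(s)(\dot\gamma(s))$ wherever it exists. This expression is continuous in $s$, so $u_\theta\circ\gamma$ is $C^1$. By the choice of $(x,p)$, and because $q$ is a super-differential of $u_{\theta'}$ at $x$,
$$0\leqslant(u_{\theta'}-u_\theta)(\gamma(s))-(u_{\theta'}-u_\theta)(x)\leqslant s\,(q-p)(\dot\gamma(0))+o(s)$$
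for $s$ of either sign. Hence $q-p$ vanishes on $\dot\gamma(0)=\partial_pK_\theta(x,p)$. The linear term in Taylor's formula for $K_\theta(x,\cdot)$ between $p$ and $q$ is therefore zero, and
$$K_\theta(\eta)-c(\theta)=K_\theta(x,q)-K_\theta(x,p)\geqslant m\|q-p\|^2.$$
Since $|F(\eta)-F(\xi)|=|F(x,q)-F(x,p)|\leqslant\ell\|q-p\|$, this gives (\ref{ineq}).
\end{proof}

\begin{pr}\label{generic}
There is $\tau\in(0,1)$ such that $F$ is constant on $\Gamma(u_\tau)$.
\end{pr}

\begin{proof}
Let $\theta,\theta'\in[0,1]$ and $\xi\in\Gamma(u_\theta)$. Take $\eta$ from the lemma, and put $\delta=\theta'-\theta$ and $r=F(\eta)-F(\xi)$. Then
$$c(\theta')=K_\theta(\eta)+\delta F(\eta)\geqslant c(\theta)+\delta F(\xi)+\delta r+\frac{r^2}{4C}\geqslant c(\theta)+\delta F(\xi)-C\delta^2.$$
In terms of $g(\theta)=c(\theta)+C\theta^2$, this reads
$$\forall\theta,\theta'\in[0,1],\ \forall\xi\in\Gamma(u_\theta),\quad g(\theta')\geqslant g(\theta)+\big(F(\xi)+2C\theta\big)(\theta'-\theta).$$
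Thus $g$ has a supporting line at every point. It is therefore convex, and so differentiable at some $\tau\in(0,1)$. There the supporting line is unique, whence $F(\xi)=g'(\tau)-2C\tau$ for every $\xi\in\Gamma(u_\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a$ be the value of $F$ on $\Gamma(u_\tau)$. The function $G=K_\tau-\tau F$ is also constant on $\Gamma(u_\tau)$. By Theorem \ref{wk}(ii), $u_\tau$ is a weak KAM solution for $G$, so by (i) we have $G=c(0)$ on $\Gamma(u_\tau)$.

Now let $\xi\in\Gamma(u_0)$, and apply the lemma with $\theta=0$ and $\theta'=\tau$. Since $K_0(\eta)=G(\eta)=c(0)$, inequality (\ref{ineq}) forces $F(\xi)=F(\eta)=a$. Hence $H=G+F$ equals $c(0)+a$ on all of $\Gamma(u_0)$. By Theorem \ref{wk}(ii), $u_0$ is a weak KAM solution for $H$. Exchanging $G$ and $H$ gives the converse.
\end{proof}

\section{Aubry sets, Ma\~n\'e sets and Peierls barriers}\label{S2}

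We keep $M$ compact, and add constants to $G$ and $H$ so that both critical values are zero. A function $u^+$ is a \emph{positive} weak KAM solution for $G$ if $-u^+$ is a weak KAM solution for $(x,p)\mapsto G(x,-p)$. Recall from \cite{Fa2} and \cite{Fa} that $T_G^{-t}u^+$ then increases from $u^+$ to a weak KAM solution $u^-$ as $t\to+\infty$. The functions $u^-$ and $u^+$ are said to be \emph{paired}. The Aubry set and the Ma\~n\'e set are respectively the intersection and the union, over all pairs, of the sets $\{(x,\dd_xu^-):u^-(x)=u^+(x)\}$. The Peierls barrier $h(x,y)$ is the supremum over all pairs of $u^-(y)-u^+(x)$.

\begin{co}[\cite{Za}, \cite{CL}]
Under the hypotheses of Theorem \ref{main}, $G$ and $H$ have the same positive weak KAM solutions, the same pairs, the same Aubry and Ma\~n\'e sets, and the same Peierls barrier.
\end{co}

\begin{proof}
The Hamiltonians $G(x,-p)$ and $H(x,-p)$ are Tonelli and Poisson commute, so the positive solutions agree by Theorem \ref{main}. If $w\geqslant u^+$ is a weak KAM solution, then $w=T_G^{-t}w\geqslant T_G^{-t}u^+$ for all $t>0$. The solution paired with $u^+$ is thus the smallest weak KAM solution above $u^+$. By Theorem \ref{main}, this is the same function for $G$ and for $H$. The remaining objects depend only on the pairs.
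\end{proof}

\section{Commutation of the Lax-Oleinik semi-groups}\label{S3}

Here $M$ need not be compact. We use the following classical properties of the minimal action of $K=G$ and $K=H$ (see \cite{Fa}, \cite{FM} and \cite[Appendix B]{FF}).
\begin{enumerate}
\item[(a)] There are constants $C_k\geqslant0$ such that $A_K^t(x,y)\geqslant k\,d(x,y)-C_kt$ for every $k\geqslant0$, and $A_K^t(x,x)\leqslant C_0t$.
\item[(b)] The function $(t,x,y)\mapsto A_K^t(x,y)$ is continuous on $(0,+\infty)\times M^2$.
\item[(c)] At each point $(t,x,y)$ it has a super-differential of the form $(-K(x,p),-p,q)$, where $(y,q)=\Phi_K^t(x,p)$.
\end{enumerate}
Property (a) restates the growth conditions. Property (c) is the first variation formula, $p$ and $q$ being the momenta at the two ends of a minimizing curve.

As in \cite{Za} and \cite{CL}, we compare the kernels of the two composed operators, and use that momenta match at the corners of a minimizing broken curve. Instead of applying Stokes' formula, we slide the $H$-arc from one end of the curve to the other.

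\begin{lm}\label{kernel}
If $G$ and $H$ Poisson commute, then for all $s,t>0$ and $x,z\in M$,
$$\inf_{y\in M}\big(A_H^t(x,y)+A_G^s(y,z)\big)=\inf_{y\in M}\big(A_G^s(x,y)+A_H^t(y,z)\big).$$
\end{lm}

\begin{proof}
For $0<\sigma<s$, set
$$W(\sigma,y,y')=A_G^\sigma(x,y)+A_H^t(y,y')+A_G^{s-\sigma}(y',z),\qquad f(\sigma)=\inf_{y,y'}W(\sigma,y,y').$$
By (a), we have $f(\sigma)\leqslant W(\sigma,x,z)\leqslant C_0s+A_H^t(x,z)$ and, for every $k\geqslant0$,
\begin{equation}\label{coer}
W(\sigma,y,y')\geqslant k\,d(x,y)-C_k\sigma+d(y,y')-C_1t-C_0s.
\end{equation}
Taking $k=1$, we see that the infimum can be restricted to a compact set independent of $\sigma$. By (b), it is attained and $f$ is continuous.

As $\sigma\to0$, inequality (\ref{coer}) with $k$ arbitrarily large shows that the minimizing points $y$ tend to $x$. By (b) and the bound $A_G^\sigma\geqslant-C_0\sigma$, the lower limit of $f$ at $0$ is at least the left hand side in the statement. The choice $y=x$ gives the opposite bound for the upper limit. So $f$ tends to the left hand side as $\sigma\to0$, and symmetrically to the right hand side as $\sigma\to s$. It remains to show that $f$ is constant.

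Fix $\sigma$ and a minimizing pair $(y,y')$. Let $p_i,q_i$, for $i=1,2,3$, be given by (c) for the three terms of $W$. Then
$$\big(G(y',p_3)-G(x,p_1),\ q_1-p_2,\ q_2-p_3\big)$$
is a super-differential of $W$ at $(\sigma,y,y')$. Its last two components vanish by minimality. Hence $(y',p_3)=\Phi_H^t\circ\Phi_G^\sigma(x,p_1)$, and since both flows preserve $G$, the first component vanishes too. Therefore
$$f(\sigma+h)\leqslant W(\sigma+h,y,y')\leqslant f(\sigma)+o(|h|).$$
The continuous functions $f$ and $f(s-\cdot)$ thus have nonpositive upper right Dini derivatives everywhere on $(0,s)$. Both are nonincreasing, so $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{com}]
Add $u(x)$ to the two sides of the identity in Lemma \ref{kernel}, which are finite, and take the infimum over $x$. This gives $T_G^{-s}T_H^{-t}u(z)=T_H^{-t}T_G^{-s}u(z)$.
\end{proof}

\end{document}
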